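\documentclass[aps,pra,twocolumn,a4paper,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bbm,physics}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{Universal fault-tolerant control of the singlet-only exchange-only qubit with auxiliary singlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singlet-only exchange-only qubit stores information in four spins and allows any error on one of them to be detected. Its gates, however, couple two spins, so that one faulty pulse can cause a logical error. Recent work obtained fault-tolerant error detection with the help of driven single-spin qubits, along with three fault-tolerant $\pi$-rotations, and left open whether further gates are possible. We construct a universal set of fault-tolerant operations, including exact CNOT, Hadamard and $T$ gates, error detection, preparation and readout. It uses only pairwise exchange pulses, singlet preparation and singlet-triplet measurement. Every operation is accepted with certainty in the absence of faults, and no single fault leads to an undetected logical error. If simultaneous couplings are available, four pulses on one auxiliary singlet project exactly onto the code space, which shortens the pulse time of an error-detection cycle from 81 to 4.3 gate times. Single pulses then also generate a dense set of fault-tolerant single-qubit gates. All constructions follow from one criterion: an exchange sequence is fault tolerant if and only if the singlet probability of every pulsed pair is independent of the logical state.
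\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Electron spins in semiconductor quantum dots combine long coherence times with industrial fabrication~\cite{Loss1998,Burkard2023}. When a qubit is encoded in three or four spins, the exchange interaction alone provides universal control~\cite{Bacon2000,Kempe2001,DiVincenzo2000}. The three-spin version, the exchange-only (EO) qubit, has recently been used for repeated quantum error correction in silicon~\cite{IBM2026}. The error model of that experiment attributes about half of the logical error of the surface code to pulse-to-pulse fluctuations of the exchange angle.

Errors are easier to correct when their location is known, which motivates detecting them at the lowest encoding level. For EO qubits, leakage can be removed and heralded by exchange sequences with an auxiliary singlet~\cite{Fong2011,Langrock2020,IBM2026}, and erasure conversion has been proposed for singlet-triplet qubits~\cite{Siegel2026}. These schemes do not see errors that stay within the qubit space. The four-spin version, the singlet-only exchange-only (SOEO) qubit, offers more protection, since it is a code of distance two~\cite{Kempe2001}. Its usual gates nevertheless forfeit this protection, because an exchange error on two of its spins is a logical error~\cite{Lidar2000}. The gates of Refs.~\cite{Bacon2000,Kempe2001} are fault tolerant in a different sense: they never leave the subspace that is immune to collective noise, while exchange errors are left to an outer code.

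Heinz, Sharma and Kattem\"olle~\cite{Heinz2026} recently studied the SOEO qubit under circuit-level noise. They measure its stabilizers $XXXX$ and $ZZZZ$ fault tolerantly with two Loss-DiVincenzo (LD) qubits, one of which serves as a flag~\cite{Chao2018}. This requires single-spin rotations and takes 81 gate times per cycle. They also obtain three fault-tolerant $\pi$-rotations from the fault-tolerant SWAP of Ref.~\cite{Gottesman2000}. These rotations generate a group of order six. The existence of a fault-tolerant CNOT gate, and of any further single-qubit gate, is stated there as an open question. We are not aware of later work that settles it.

Here we answer both parts of this question affirmatively and remove the need for LD qubits. Our main result is that preparation, error detection, readout, the CNOT gate, and all rotations about the $y$- and $z$-axes by rational multiples of $\pi$ can be implemented exactly and fault tolerantly with pairwise exchange pulses and auxiliary singlets. With simultaneous couplings, we also obtain an error-detection cycle that is shorter and more selective than the stabilizer readout. Table~\ref{tab:summary} compares the two approaches. As in Ref.~\cite{Heinz2026}, fault tolerance refers to error detection: a single fault is either detected or harmless.

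Section~\ref{sec:criterion} states the criterion on which all protocols rest. Sections~\ref{sec:check} and~\ref{sec:rotation} apply it to short protocols with simultaneous couplings, and Section~\ref{sec:universal} presents the universal set built from pairwise pulses. Costs and limitations are discussed in Section~\ref{sec:discussion}. The error model and the derivations are given in Section~\ref{sec:methods}. All results are analytical.

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|l|l|l|}
\hline
 & Ref.~\cite{Heinz2026} & This work\\
\hline
Single-spin rotations & required & not required\\
Space accepted by error detection & four-dimensional & the two-dimensional code space\\
Pulse time of error detection & $81\,t_g$ & $4.3\,t_g$ (simultaneous couplings)\\
Fault-tolerant single-qubit gates & group of order six & dense group, including Hadamard and $T$\\
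Fault-tolerant entangling gates & none & CZ (at most 182 pairwise pulses), CNOT\\
\hline
\end{tabular}
\caption{Fault-tolerant operations on the SOEO qubit. Here $t_g$ is the duration of a $\pi/2$ exchange pulse. All gates listed on the right can be realized with pairwise pulses. So can error detection, but it is then longer than in Ref.~\cite{Heinz2026}.}
\label{tab:summary}
\end{table*}

\section{Results}
\label{sec:results}

\subsection{A fault-tolerance criterion for exchange pulses}
\label{sec:criterion}

We write $\Pi_{ij}=1/4-\bS_i\cdot\bS_j$ for the projector onto the singlet $\ket{s}$ of spins $i$ and $j$, and
\begin{equation}
U_{ij}(\theta)=e^{i\theta\Pi_{ij}},\qquad Z_{ij}=2\Pi_{ij}-\id=-\mathrm{SWAP}_{ij}.
\end{equation}
An exchange pulse of strength $J$ and duration $t$ is $U_{ij}(Jt)$, with $\hbar=1$. A \emph{block} consists of four spins, and its code space is the subspace of total spin $S=0$, on which $Z_{12}$ is the logical operator $Z_L$. We denote by $P$ the projector onto the code space of all blocks under consideration.

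All gates and checks below are \emph{gadgets} of the following form: (i)~prepare auxiliary singlets, (ii)~apply exchange pulses, (iii)~measure the auxiliary pairs and accept if all are singlets. Let $K$ be the operator applied to the data upon acceptance. The gadget implements a logical unitary $U$ if $KP=UP$, up to a global phase. In particular, it then accepts every code state with certainty.

A fault is an arbitrary operation on one spin, or on a pair that is being coupled, prepared or measured (Section~\ref{sec:model}). Let $K_E$ be the accepted operator when one fault with Kraus operator $E$ is inserted. We call the gadget fault tolerant if, for every such fault, there is a number $\kappa_E$ with
\begin{equation}
PK_EP=\kappa_E\,UP. \label{eq:FT}
\end{equation}
A run that passes a subsequent ideal check then carries no logical error, and its acceptance reveals nothing about the logical state.

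In Section~\ref{sec:proof-criterion}, we prove that \emph{a gadget is fault tolerant if and only if the singlet probability}
\begin{equation}
q_{ij}(t)=\bra{\Psi(t)}\Pi_{ij}\ket{\Psi(t)} \label{eq:q}
\end{equation}
\emph{is independent of the logical input whenever the pair $(i,j)$ is coupled.} Here $\ket{\Psi(t)}$ is the state of the fault-free run. The reason is that this state has total spin zero. Any component of a fault that is not rotationally invariant changes the total spin and is rejected, no matter how it spreads. Only exchange errors remain. Errors therefore need not be propagated through the circuit, and it does not matter that most exchange pulses are not Clifford gates. The criterion also shows that a succession of fault-tolerant gadgets is fault tolerant.

The criterion is the error-detection condition of Knill and Laflamme~\cite{Knill1997}, reduced by symmetry. It also coincides, coupling by coupling and up to a global phase, with the parallel-transport condition for nonadiabatic holonomic gates~\cite{Sjoqvist2012}. Such gates have been designed for four-spin encodings using four-body interactions~\cite{Zhang2014}, and have been combined with a monitor qubit to suppress amplitude errors~\cite{Zhao2024}. In the present setting, the condition protects against every single fault.

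\subsection{Error detection with one auxiliary singlet}
\label{sec:check}

We call a fault-tolerant gadget with $K=P$ a \emph{check}. A short check can be built from the star-shaped coupling that Ref.~\cite{Heinz2026} uses to address the gauge of an EO qubit. We couple an auxiliary spin $a$ equally to all four spins of a block,
\begin{equation}
H_a=J\,\bS_a\cdot\bS,\qquad \bS=\bS_1+\bS_2+\bS_3+\bS_4. \label{eq:star}
\end{equation}
One stage of the protocol is as follows: (i)~prepare a singlet on two auxiliary spins $a$ and $a'$, (ii)~apply $H_a$ for a time $t$, (iii)~apply $H_{a'}$ for a time $t'$, (iv)~accept if the pair is still a singlet. We run two stages, with
\begin{align}
Jt_1&=\tfrac43\arcsin\tfrac34, & Jt_1'&=\tfrac{4\pi}{3}-Jt_1, \label{eq:t1}\\
Jt_2&=\tfrac45\arcsin\tfrac{5}{\sqrt{48}}, & Jt_2'&=\tfrac{4\pi}{5}-Jt_2. \label{eq:t2}
\end{align}
In Section~\ref{sec:proof-star}, we show that the first stage rejects all states with $S=1$, which include all single-spin errors, and that the second rejects all states with $S=2$. Hence $K=P$.

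A code state is annihilated by Eq.~\eqref{eq:star} and never becomes correlated with the auxiliary pair. Every coupled pair thus has $q=1/4$ at all times, and the protocol is fault tolerant without an additional flag.

The four pulses last $32\pi/(15J)$ in total. In terms of the duration $t_g=\pi/(2J)$ of a $\pi/2$ pulse, this is
\begin{equation}
\tfrac{64}{15}\,t_g\approx4.3\,t_g,
\end{equation}
compared with $81\,t_g$ in Ref.~\cite{Heinz2026}. Both protocols use two auxiliary spins, which are prepared and measured twice per cycle. The comparison leaves out the time for these steps and assumes that each simultaneous coupling reaches the strength $J$.

The check also detects more errors. The joint $+1$ eigenspace of $XXXX$ and $ZZZZ$ contains two leakage states in addition to the code space. Consider an ideal check after independent depolarizing noise of strength $p$ on each spin. The average error of the accepted state is then $(16/27)p^2$ to leading order, compared with $(40/27)p^2$ for ideal stabilizer readout. For four-spin depolarizing noise, the error is reduced by a factor of three (App.~\ref{app:capacity}).

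\subsection{Fault-tolerant \texorpdfstring{$2\pi/3$}{2pi/3}-rotations}
\label{sec:rotation}

Next, we couple the auxiliary spin to only two data spins, $H=J\,\bS_a\cdot(\bS_1+\bS_2)$. The energy is $0$ if spins 1 and 2 form a singlet, and $J/2$ or $-J$ if they form a triplet. At $Jt=4\pi/3$, both triplet energies give the phase $e^{-2\pi i/3}$, so that
\begin{equation}
e^{-iHt}\propto U_{12}(2\pi/3)\otimes\id_a. \label{eq:mediated}
\end{equation}
This is the mediated gate of Fei \emph{et al.}~\cite{Fei2012}, who introduced it to couple distant LD qubits and found an infidelity quadratic in the control error.

We observe that this gate is fault tolerant if $a$ is one half of a singlet that is measured afterwards. The logical states $\ket0$ and $\ket1$ differ in the total spin of the untouched pair $(3,4)$. For any input, the reduced state of spins $a,1,2$ is therefore a linear combination of $\id_a\otimes\Pi_{12}$ and $\id_a\otimes(\id-\Pi_{12})$. It commutes with $H$, and so $q_{a1}=q_{a2}=1/4$ throughout the pulse. By permutation symmetry, the same holds for any other pair of data spins.

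The gates $e^{i\pi Z_{12}/3}$ and $e^{i\pi Z_{13}/3}$ obtained in this way generate a dense set of single-qubit gates. Indeed, their axes enclose $120^\circ$, so their product has trace $5/4$ on the code space. This is not an algebraic integer, and hence the product has infinite order. The only infinite proper closed subgroups of SO(3) are the conjugates of SO(2) and O(2), in which all elements of order three share one axis.

As an example, let the two couplings have independent quasistatic Gaussian errors with relative standard deviation $\sigma$. To leading order, the accepted gate has average infidelity $5.4\,\sigma^4$ and is rejected with probability $2.9\,\sigma^2$ (App.~\ref{app:quasistatic}). A direct pulse has infidelity $0.73\,\sigma^2$. For $\sigma=1\%$, an undetected error of $7\times10^{-5}$ is thus replaced by one of $5\times10^{-8}$, at a rejection rate of $3\times10^{-4}$.

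\subsection{A universal gate set from pairwise pulses}
\label{sec:universal}

We now restrict ourselves to pulses in which each spin is coupled to at most one other spin, as in the circuits of Ref.~\cite{Heinz2026}.

\subsubsection{Controlled SWAP}

Consider an auxiliary block $c$ with spins $c_1,\dots,c_4$. Its first three spins have total spin $1/2$. They factor into the encoded qubit and an effective spin $g$, which forms a singlet with $c_4$. For any spin $x\notin\{c_1,c_2,c_3\}$, we define the five-pulse sequence
\begin{equation}
\begin{split}
R_x={}&U_{c_3x}(\tfrac\pi2)\,U_{c_2x}(\tfrac\pi2)\,U_{c_1c_3}(\tfrac{3\pi}2)\\
&\times U_{c_3x}(\tfrac\pi2)\,U_{c_1c_2}(\pi).
\end{split}\label{eq:Rpulses}
\end{equation}
This is a form of the operation that Zeuch and Bonesteel~\cite{Zeuch2016} identified within the Fong-Wandzura sequence~\cite{Fong2011}. In a suitable orthonormal basis $\{\ket{\tilde0},\ket{\tilde1}\}$ of the encoded qubit, it acts as
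\begin{equation}
R_x=\ketbra{\tilde0}{\tilde0}\otimes\id+\ketbra{\tilde1}{\tilde1}\otimes Z_{gx}, \label{eq:R}
\end{equation}
which we verify in App.~\ref{app:R}. Operators with a tilde refer to this basis.

The product $R_iR_jR_i$ is a controlled $Z_{ij}$, and is essentially the Fong-Wandzura gate. Its middle factor, however, swaps the states of two data spins. To avoid this, we park one of the two states in $c_4$, in the spirit of the fault-tolerant SWAP~\cite{Gottesman2000}:
\begin{equation}
\Lambda_{ij}=(R_jR_{c_4}R_i)^2=\ketbra{\tilde0}{\tilde0}\otimes\id+\ketbra{\tilde1}{\tilde1}\otimes Z_{ij}. \label{eq:Lambda}
\end{equation}
The second equality holds whenever $c$ is in its code space. For either value of the control, no factor of $\Lambda_{ij}$ acts on two data states (Section~\ref{sec:proof-Lambda}).

\subsubsection{CZ and phase gates}

The sequence $\Lambda_{ij}$ protects its target but not its control. We therefore never use a data block as the control. Instead, we let $c$ be maximally entangled with a second auxiliary block $f$, so that its reduced state never depends on the data. The logical phase is generated by a group commutator on $c$, as in ancilla-mediated gates~\cite{Proctor2015}.

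For data blocks $A$ and $B$, let $\Lambda^A$ and $\Lambda^B$ denote $\Lambda_{12}$ with the respective block as the target, and let $\tilde H$ be the Hadamard gate on $c$. The protocol is: (i)~prepare $c$ and $f$ from four singlets and bring them into a maximally entangled state $\ket\Phi$, (ii)~apply $(\tilde H\Lambda^B\tilde H\Lambda^A)^2$, (iii)~undo the entangling step and accept if all four pairs are singlets. For the data state $\ket{z_Az_B}$, step (ii) applies
\begin{equation}
\big(\tilde X^{z_B}\tilde Z^{z_A}\big)^2=(-1)^{z_Az_B}
\end{equation}
to $c$. The gadget is thus an exact CZ gate. We prove its fault tolerance in Section~\ref{sec:proof-gates}.

The operations on $c$ and $f$ are ordinary, unprotected sequences. A single-qubit gate takes at most four pulses~\cite{DiVincenzo2000}. Step (i) consists of one such gate on each block and one Fong-Wandzura gate of 15 pulses. The CZ gate therefore needs eight auxiliary spins and at most $2\cdot23+4\cdot30+4\cdot4=182$ pulses.

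A phase gate follows in the same way. We apply $\Lambda^A$ three times, with changes of basis on $c$, such that $c$ undergoes $\tilde X\tilde Y\tilde Z=i$ if $z_A=1$ and the identity otherwise. This gives $\sqrt{Z_L}=\mathrm{diag}(1,i)$ with at most 148 pulses.

\subsubsection{Hadamard, \texorpdfstring{$T$}{T} and CNOT gates}

In Section~\ref{sec:register}, we replace the auxiliary qubit by a register of $d$ levels. This yields exact fault-tolerant rotations by $2\pi/d$ about the $z$- and $y$-axes for every $d\geq2$. These generate the gates $T_L$ and $H_L=Z_Le^{i\pi Y_L/4}$, and together with CZ they give the CNOT gate. The same construction provides a check that consists of pairwise pulses.

The restriction to a discrete set of angles cannot be avoided. In App.~\ref{app:countable}, we show that a fixed pattern of pairwise pulses yields only finitely many fault-tolerant gates, however its angles are tuned.

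\subsubsection{Complete circuits}

The state $\ket0$ is prepared as two singlets. For the readout, we spread the logical value over four blocks and measure one pair in each (Section~\ref{sec:circuits}). Consider a circuit built from a finite set of our gadgets, in which every preparation and gate is followed by a check on each block involved. Let it contain $L$ preparations, gates and readouts, and $N$ fault locations that fail independently with probability at most $p$. We show that the accepted outputs differ from the ideal distribution by a total variation distance
\begin{equation}
\delta\leq\binom n2\frac{L\,p^2}{p_{\rm acc}},\qquad p_{\rm acc}\geq(1-p)^N. \label{eq:bound}
\end{equation}
Here $p_{\rm acc}$ is the acceptance probability, and $n$ is a constant that depends only on the gadgets. No operation is assumed to be ideal. The quadratic suppression that Ref.~\cite{Heinz2026} found for storage and spin permutations thereby extends to arbitrary computations.

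\section{Discussion}
\label{sec:discussion}

We have shown that the SOEO qubit can keep its code distance throughout a universal computation, using only the operations that exchange-only devices already provide. To first order, both magnetic noise and exchange noise are converted into heralded events. Under an outer code, the blocks involved in a rejected operation can be reloaded as singlets and treated as erased. In contrast to leakage detection alone~\cite{Langrock2020,Siegel2026,IBM2026}, this conversion includes over-rotations in single-qubit gates.

The question of Ref.~\cite{Heinz2026} was also posed for the three-spin EO qubit. That encoding has distance one, so it cannot tolerate general single-spin faults. Our pairwise gates, however, touch only spins 1, 2 and 3 of a block, and the calculation of their singlet probabilities never uses the fourth spin. By Eq.~\eqref{eq:inserted} below, they satisfy Eq.~\eqref{eq:FT} on EO qubits for every error in an exchange angle. The last stage of the pairwise check in Section~\ref{sec:register} supplies the projection onto the EO qubit space.

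The protocols differ considerably in cost. The four-pulse check and the $2\pi/3$-rotation are short, but need simultaneous couplings, which have been demonstrated in triple dots~\cite{Broz2026}. A small mismatch between these couplings is covered by our error model. A spurious direct coupling between two data spins is not covered and has to be suppressed separately. The pairwise gadgets need no simultaneous couplings, but they are long. The CZ gate uses about ten times as many pulses as an unprotected gate, and the Hadamard gate, the $T$ gate and the pairwise check are longer still. We have neither optimized these sequences nor determined their pseudo-thresholds, and we do not claim that they pay off at present error rates.

Equation~\eqref{eq:q} turns the search for shorter gates into a problem about noiseless sequences, with one condition per pulse. It could be added as a constraint to the numerical searches already used for exchange-only gates~\cite{Fong2011,Langrock2020}. The minimal length of a fault-tolerant entangling gate remains open.

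\section{Methods}
\label{sec:methods}

\subsection{The four-spin encoding}
\label{sec:encoding}

We use the basis of Ref.~\cite{Heinz2026},
\begin{align}
\ket0&=\ket{s}_{12}\ket{s}_{34},\\
\ket1&=\tfrac1{\sqrt3}\big(\ket{T^0T^0}-\ket{T^+T^-}-\ket{T^-T^+}\big),
\end{align}
where the triplet states refer to the pairs $(1,2)$ and $(3,4)$. On the code space,
\begin{equation}
\begin{aligned}
Z_{12}&=Z_{34}=Z_L,\\
Z_{13}&=Z_{24}=-\tfrac12(Z_L+\sqrt3X_L).
\end{aligned}\label{eq:logical}
\end{equation}
The cyclic permutation $C=Z_{12}Z_{13}$ thus acts as $-(\id+i\sqrt3Y_L)/2$. With $\omega=e^{2\pi i/3}$, its eigenvalue is $\bar\omega$ for $Y_L=+1$ and $\omega$ for $Y_L=-1$.

On the $S=2$ space, all permutations act as the identity. On the $S=1$ space, a rotationally invariant operator is determined by its action on the states with one spin down. We write these as vectors $(v_1,v_2,v_3,v_4)$ with $\sum_kv_k=0$, where $v_k$ is the amplitude for spin $k$ to be down. The pulse $U_{ij}(\theta)$ multiplies the antisymmetric part of $(v_i,v_j)$ by $e^{i\theta}$. The double swap $Z_{12}Z_{34}$ is $+1$ on $(1,1,-1,-1)$ and $-1$ on its orthogonal complement. The same holds for $Z_{13}Z_{24}$ with the vector $(1,-1,1,-1)$.

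\subsection{Error model}
\label{sec:model}

As in the shuttling architecture of Ref.~\cite{Heinz2026}, we assume that any two spins can be brought into contact. A fault is an arbitrary quantum channel that acts on
(i)~one spin, at any time,
(ii)~a pair of spins, at any time from the beginning to the end of an exchange coupling between them, or
(iii)~a pair of spins, directly after its preparation or directly before its measurement.

Type (i) covers idling and shuttling. Type (iii) includes wrong measurement outcomes, since measured pairs are discarded. For pairwise pulses, type (ii) allows a pulse to be replaced by any two-spin channel. The model thus contains the one- and two-spin depolarizing faults of Ref.~\cite{Heinz2026}. In a pulse with simultaneous couplings, each coupling counts as one location.

Coherent errors are covered perturbatively. Suppose that the Hamiltonian is perturbed by terms of strength $\epsilon$ on single spins and coupled pairs. The first order of the Dyson series is then a linear combination of single faults. By Eq.~\eqref{eq:FT}, the erroneous amplitude after an ideal check is $O(\epsilon^2)$, and the infidelity is $O(\epsilon^4)$.

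\subsection{Derivation of the criterion}
\label{sec:proof-criterion}

Let $V$ be the isometry that maps a logical state to the code state together with the auxiliary singlets. We split the evolution at time $t$ as $W=W_2W_1$ and set $V_t=W_1V$. Since the gadget accepts code states with certainty, $WV=VU$, and hence $V^\dagger W_2=UV_t^\dagger$. For a fault $E$ at time $t$, the operator $PK_EP$ is therefore represented on the logical space by
\begin{equation}
V^\dagger W_2EW_1V=U\,V_t^\dagger EV_t. \label{eq:inserted}
\end{equation}

Exchange conserves the total spin, so every collective rotation $\mathcal R$ satisfies $\mathcal RV_t=V_t$. In Eq.~\eqref{eq:inserted}, we may thus replace $E$ by the average $\bar E$ of $\mathcal R^\dagger E\mathcal R$ over SU(2). If $E$ acts on one spin, Schur's lemma gives $\bar E\propto\id$, and Eq.~\eqref{eq:FT} holds. If $E$ acts on a pair, it gives $\bar E=e_T(\id-\Pi_{ij})+e_S\Pi_{ij}$ with numbers $e_T$ and $e_S$, so that
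\begin{equation}
V_t^\dagger EV_t=e_T\id+(e_S-e_T)\,V_t^\dagger\Pi_{ij}V_t. \label{eq:twirl}
\end{equation}
This is proportional to the identity for all $E$ exactly when $V_t^\dagger\Pi_{ij}V_t$ is. Necessity follows from the choice $E=\mathrm{SWAP}_{ij}$. A Hermitian operator is proportional to the identity exactly when its expectation value is the same in all states, which is the condition on Eq.~\eqref{eq:q}. For faults of type (iii), the condition holds automatically with $q=1$.

\subsection{Acceptance amplitude of the star pulses}
\label{sec:proof-star}

The accepted operator of one stage is $\bra se^{-it'H_{a'}}e^{-itH_a}\ket s$. It preserves each space of fixed data spin $S$, and it is the identity for $S=0$. For $S>0$, the operator $\bS_a\cdot\bS$ has the two eigenvalues $S/2$ and $-(S+1)/2$. On this space, we can therefore write $e^{-itH_a}=\alpha+\beta\,\bS_a\cdot\bS$, with
\begin{equation}
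|\beta|^2=\frac{16}{(2S+1)^2}\sin^2\frac{(2S+1)Jt}{4}.
\end{equation}
Tracing the unitarity condition over $a$ gives $|\alpha|^2+|\beta|^2S(S+1)/4=1$.

Up to a phase, the evolution has the period $4\pi/[(2S+1)J]$. If $t+t'$ equals this period, then $e^{-it'H_{a'}}$ equals $\bar\alpha+\bar\beta\,\bS_{a'}\cdot\bS$ up to a phase. In the singlet, single-spin expectation values vanish and $\bra sS_{a'}^\mu S_a^\nu\ket s=-\delta_{\mu\nu}/4$. Apart from the phase, the accepted operator is thus the number $|\alpha|^2-|\beta|^2S(S+1)/4$, which equals
\begin{equation}
1-\frac{8S(S+1)}{(2S+1)^2}\sin^2\frac{(2S+1)Jt}{4}.
\end{equation}
For $S=1$, it vanishes when $\sin^2(3Jt/4)=9/16$. For $S=2$, it vanishes when $\sin^2(5Jt/4)=25/48$. These are Eqs.~\eqref{eq:t1} and~\eqref{eq:t2}, so the product of the two stages is $P$.

\subsection{Fault tolerance of the pairwise gadgets}

\subsubsection{Singlet probabilities in the controlled SWAP}
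\label{sec:proof-Lambda}

Let the state before $\Lambda_{ij}$ be
\begin{equation}
\big(\ket{\tilde0}\ket{\varphi_0}+\ket{\tilde1}\ket{\varphi_1}\big)\ket s_{gc_4}, \label{eq:before}
\end{equation}
where $\ket{\varphi_0}$ and $\ket{\varphi_1}$ are unnormalized states of all spins outside $c$. For the control $\ket{\tilde0}$, nothing moves. For the control $\ket{\tilde1}$, each $R_x$ swaps the contents of $g$ and $x$ and contributes a sign. We label the initial contents of $g$ and $c_4$ by $u$ and $v$, and those of the data spins by $d_i$ and $d_j$. They move as follows:
\begin{equation}
\begin{array}{l|cccc}
 & g & i & j & c_4\\ \hline
\text{initially} & u & d_i & d_j & v\\
\text{after }R_i & d_i & u & d_j & v\\
\text{after }R_{c_4} & v & u & d_j & d_i\\
\text{after }R_j & d_j & u & v & d_i\\
\text{after }R_i & u & d_j & v & d_i\\
\text{after }R_{c_4} & d_i & d_j & v & u\\
\text{after }R_j & v & d_j & d_i & u
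\end{array}\label{eq:moves}
\end{equation}
The six signs cancel. The net permutation swaps $i$ with $j$ and $g$ with $c_4$, and the latter swap gives $-1$ on the singlet. This proves Eq.~\eqref{eq:Lambda}. Note that each of the six steps exchanges one of $u,v$ with one of $d_i,d_j$.

We now show that the singlet probability at every pulse of $\Lambda_{ij}$ has the form
\begin{equation}
\begin{split}
q={}&\gamma_0\braket{\varphi_0}{\varphi_0}+\gamma_1\braket{\varphi_1}{\varphi_1}\\
&+\mathrm{Re}\,\bra{\varphi_0}(\gamma_2+\gamma_3Z_{ij})\ket{\varphi_1},
\end{split}\label{eq:qLambda}
\end{equation}
with constants $\gamma_0,\dots,\gamma_3$ that depend only on the pulse. The essential point is that the terms $\bra{\varphi_k}Z_{ij}\ket{\varphi_k}$ are absent.

Consider a pulse within a factor $R_x$. Its singlet probability is the expectation value, at the beginning of $R_x$, of a rotationally invariant operator on $c_1,c_2,c_3,x$. At that time, $c_1,c_2,c_3$ have total spin $1/2$. Projected onto this subspace, any such operator reads
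\begin{equation}
\sum_{k,l}\ketbra{\tilde k}{\tilde l}\otimes\big(\alpha_{kl}+\beta_{kl}\,\bS_g\cdot\bS_x\big).
\end{equation}
The state is $\ket{\tilde0}\ket{\varphi_0}\ket s+\ket{\tilde1}\,\Sigma\ket{\varphi_1}\ket s$, where $\Sigma$ is the signed permutation accumulated in Eq.~\eqref{eq:moves}. We take the partial expectation value in $\ket s_{gc_4}$ for each term.

For $k=l=0$, the operator $\bS_g\cdot\bS_x$ gives $0$ if $x$ is a data spin and $-3/4$ if $x=c_4$. For $k=l=1$, the operator $\Sigma^\dagger\,\bS_g\cdot\bS_x\,\Sigma$ couples one spin of the singlet to one data spin, by Eq.~\eqref{eq:moves}, and gives $0$. For $k\neq l$, the result is a rotationally invariant operator on spins $i$ and $j$, and hence a linear combination of $\id$ and $Z_{ij}$. The two off-diagonal contributions are complex conjugates, which proves Eq.~\eqref{eq:qLambda}.

\subsubsection{CZ and phase gates}
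\label{sec:proof-gates}

While $\ket\Phi$ is being prepared or undone, the auxiliary spins are in a state that does not depend on the data, so the criterion holds. Between any two operations of step (ii), the state has the form
\begin{equation}
\sum_z\ket{\psi_z}\otimes(A_z\otimes\id_f)\ket\Phi. \label{eq:branches}
\end{equation}
Here the $\ket{\psi_z}$ are the components of the input in the joint eigenspaces of the operators $Z_{12}$ of the data blocks, and the $A_z$ are unitaries on the qubit $c$. Since the $\ket{\psi_z}$ are orthogonal, this qubit is maximally mixed. The pulses of the single-qubit gates on $c$ therefore satisfy the criterion.

For each $z$, the two vectors $\bra{\tilde k}A_z\ket\Phi$ on $f$ are orthogonal and have squared norm $1/2$. Comparing Eq.~\eqref{eq:branches} with Eq.~\eqref{eq:before}, we find
\begin{equation}
\braket{\varphi_k}{\varphi_l}=\tfrac12\delta_{kl},\qquad\bra{\varphi_0}Z_{12}\ket{\varphi_1}=0.
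\end{equation}
By Eq.~\eqref{eq:qLambda}, every pulse of $\Lambda^A$ and $\Lambda^B$ has $q=(\gamma_0+\gamma_1)/2$ for all inputs. Both gates are thus fault tolerant.

\subsubsection{Gadgets with an auxiliary register}
\label{sec:register}

Every unitary on finitely many qubits is an exact finite product of single-qubit and CZ gates~\cite{Barenco1995}. Any logical unitary on auxiliary blocks can therefore be realized by an unprotected pairwise sequence. We use this to prepare a $d$-level register, stored in auxiliary blocks, in a maximally entangled state $\ket\Phi$ with a reference register. We also prepare two blocks $c$ and $c'$ in $\ket{\tilde0}\ket{\tilde0}$. At the end of the gadget, this preparation is undone and all auxiliary pairs are measured.

Let $G$ be a fixed product of operators $Z_{ij}$ on a data block, and let $Q$ be a projector on the register. One \emph{step} consists of three operations: (i)~flip both $c$ and $c'$ if the register is in the range of $Q$, (ii)~apply $G$ controlled by $c$, using the sequences $\Lambda_{ij}$, (iii)~undo (i). The step returns $c$ and $c'$ to their initial state and applies
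\begin{equation}
D_Q(G)=(\id-Q)\otimes\id+Q\otimes G.
\end{equation}
A further gate on the register turns this into $D_Q(\zeta G)$ for any phase $\zeta$. Reversing the order of the factors of $G$ and conjugating $\zeta$ gives the inverse.

Between steps, the state is again of the form~\eqref{eq:branches}, where $z$ now runs over the eigenvalues of $G$ and $A_z$ acts on the register. On the eigenspace $z$, the accepted operator of the whole gadget is the number $\mathrm{tr}(A_z)/d$. If the final $A_z$ is a multiple of the identity for each eigenvalue that occurs in the code space, the gadget implements a logical unitary.

Every such gadget is fault tolerant. Before (i) and after (iii), the register is maximally mixed and $c,c'$ are in $\ket{\tilde0}\ket{\tilde0}$. Operations (i) and (iii) and the gates on the register act only on these blocks, so their singlet probabilities follow from this fixed state, evolved forwards or backwards. During (ii), the block $c'$ holds a copy of the control value and is not touched. The off-diagonal term of Eq.~\eqref{eq:qLambda} therefore vanishes, even if the factors of $G$ do not commute. The remaining terms are fixed by $\braket{\varphi_1}{\varphi_1}=1-\braket{\varphi_0}{\varphi_0}=\mathrm{tr}(Q)/d$. No singlet probability depends on the input.

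\emph{Rational rotations.} Let $G=Z_{12}$ or $G=C$, and let $\lambda\neq\mu$ be its eigenvalues on the code space. For $Q$ of rank one, $D_Q(\bar\lambda G)$ applies the identity to the register if $G=\lambda$, and the nonscalar unitary $\id+(\bar\lambda\mu-1)Q$ if $G=\mu$. These unitaries have finite order and form a conjugacy class of U($d$). Their products thus form a noncentral normal subgroup of U($d$). Every such subgroup contains SU($d$), a standard consequence of the simplicity of PSU($d$). In particular, some finite product equals $e^{2\pi i/d}\id$. The corresponding gadget gives the two eigenstates of $G$ the relative phase $e^{2\pi i/d}$. It is a rotation by $2\pi/d$ about the $z$-axis for $G=Z_{12}$, and about the $y$-axis for $G=C$.

\emph{Hadamard gate.} For this gate, six steps suffice. Let $Q$ and $Q'$ be rank-one projectors on a qubit with $\tau=\mathrm{tr}(QQ')=1/3$. The operation $D_Q(\omega C)D_{Q'}(\omega C)^{-1}$ is the identity for $Y_L=+1$. For $Y_L=-1$, it applies
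\begin{equation}
[\id+(\bar\omega-1)Q]\,[\id+(\omega-1)Q'],
\end{equation}
which has determinant one and trace $3\tau-1=0$, and hence the eigenvalues $\pm i$. On a two-qubit register, changes of basis turn it into $iZ\otimes\id$, $i\id\otimes Z$ or $iZ\otimes Z$. The product of these three is $-i$. The logical gate is then $e^{i\pi Y_L/4}$ up to a phase, and a subsequent $Z_L$ gives $H_L$.

\emph{Pairwise check.} We use three gadgets with $d=2$. The first two consist of a single step $D_Q(G)$, with $G=Z_{12}Z_{34}$ and $G=Z_{13}Z_{24}$, respectively. Their accepted operators are $(\id+G)/2$. By Section~\ref{sec:encoding}, both are the identity on the code space, while for $S=1$ they project onto orthogonal subspaces. Together they reject $S=1$.

The third gadget applies the group commutator of $D_Q(\omega C)$ and $D_{Q'}(\bar\omega C)$, with $Q$ and $Q'$ as above. For $C=\bar\omega$ or $C=\omega$, one of the two operators is the identity, and so is the commutator. For $C=1$, they are rotations through $2\pi/3$ about axes that enclose an angle $\vartheta$ with $\sin^2\vartheta=4\tau(1-\tau)$. Their commutator has the trace
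\begin{equation}
2-4\sin^4(\pi/3)\sin^2\vartheta=2-9\tau(1-\tau)=0.
\end{equation}
This gadget thus projects spins 1, 2 and 3 onto total spin $1/2$ and rejects $S=2$. The three gadgets together have $K=P$.

\subsection{Preparation, readout and composition}
\label{sec:circuits}

\subsubsection{Preparation and readout}

A fault $E$ in the preparation of $\ket0$ affects only one of the two pairs. The other pair remains a singlet, so $PE\ket0\propto\ket0$. This is the analog of Eq.~\eqref{eq:FT}, and no verification beyond the subsequent check is needed.

For the readout, it is not enough to exclude wrong outcomes. An acceptance rate that depends on the outcome would bias the postselected statistics at first order. We therefore add three blocks and use one Hadamard and three CNOT gates, counted as part of the circuit, to map
\begin{equation}
\ket z\mapsto\frac1{\sqrt2}\sum_{r=0,1}\ket{z\oplus r,\,z\oplus r,\,r,\,r}.
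\end{equation}
After the last check on each block, we measure its pair $(1,2)$. We accept if the first two results agree and the last two agree, and report the parity of the first and third.

Suppose that the last check or the measurement of one block is faulty. The other three blocks still determine $z$ and $r$, so an accepted result is correct. They also leave the faulty block in a basis state $\ket m$, and the run is accepted with the probability $w_m$ that this block passes its check and reports $m$. For fixed $z$, the bit $m$ is uniformly distributed. The POVM element for the result $z$ is therefore $\frac12(w_0+w_1)\ketbra zz$, with a prefactor that does not depend on $z$.

\subsubsection{Composition}

We follow the extended-rectangle argument of Ref.~\cite{Aliferis2008}. A \emph{region} is either a preparation or gate together with the checks directly before and after it, or the four last checks and four measurements of a readout. Waiting is treated as a sequence of identity gates, and all readouts take place at the end. There are $L$ regions, and we let $n$ be the largest number of locations in any of them.

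Assume that each region contains at most one fault, and fix a Kraus operator for each fault. We claim that, after each gate and its subsequent checks, the accepted state is proportional to $\bigotimes_kF_k\ket{\psi_{\rm ideal}}$. Here $F_k$ is the accepted operator of the latest check on block $k$, which equals $P$ if that check is free of faults. Consider the next gate or preparation. If neither it nor a preceding check is faulty, the claim carries over directly. Otherwise, the subsequent checks are ideal and apply $P$. If the fault lies in the gate or preparation, the claim follows from Eq.~\eqref{eq:FT}.

It remains to consider a fault in the preceding check on block $k$. Since that check is fault tolerant, $F_kP=\kappa P+M$ with $PM=0$. Any other block entering the gate has spin zero. The term with $M$ therefore has no component of total spin zero on the blocks of the gate. The accepted operator of the gate commutes with collective rotations of these blocks, because its auxiliary spins start and end in singlets. The subsequent checks thus remove this term, which proves the claim.

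Combined with the analysis of the readout, this shows that such fault patterns contribute a multiple of the ideal distribution to the accepted outputs. By the union bound, all other patterns have total probability at most $L\binom n2p^2$. Dividing by $p_{\rm acc}$, and using that a run without faults is always accepted, gives Eq.~\eqref{eq:bound}.

\appendix

\section{The five-pulse sequence}
\label{app:R}

We verify Eq.~\eqref{eq:R} along the lines of Ref.~\cite{Zeuch2016}. Define
\begin{equation}
B=U_{c_3x}(\tfrac\pi2)U_{c_2x}(\tfrac\pi2),\qquad\Gamma=U_{c_1c_2}(\pi)U_{c_3x}(\pi).
\end{equation}
Since $\Gamma U_{c_2x}(\theta)=U_{c_1c_3}(\theta)\Gamma$, Eq.~\eqref{eq:Rpulses} is equal to $R_x=B\Gamma B^\dagger$. We apply Section~\ref{sec:encoding} to the four spins $c_1,c_2,c_3,x$. For total spin zero, $\Gamma$ and hence $R_x$ are the identity. For total spin one, $\Gamma$ is $+1$ on $(1,1,-1,-1)$ and $-1$ on its orthogonal complement. The two pulses of $B$ map
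\begin{equation}
\begin{split}
(1,1,-1,-1)&\mapsto(1,i,-1,-i)\\
&\mapsto(1,i,-1-i,0).
\end{split}
\end{equation}
Thus $R_x$ is $+1$ on the last vector and $-1$ on its orthogonal complement.

The vectors with vanishing fourth entry are exactly the states in which $c_1,c_2,c_3$ have total spin $1/2$ and both $g$ and $x$ point up. They represent the encoded qubit. We define $\ket{\tilde0}$ by $(1,i,-1-i,0)/2$ and $\ket{\tilde1}$ as the orthogonal qubit state. Then $R_x$ is the identity if $g$ and $x$ form a singlet, and it is $\tilde Z$ if they form a triplet. This is Eq.~\eqref{eq:R}.

\section{Code capacity of the check}
\label{app:capacity}

We use the figure of merit of Ref.~\cite{Heinz2026}, which is the infidelity of the accepted state averaged over the six logical Pauli eigenstates. Let each spin suffer each Pauli error with probability $p/3$. Both the check and the stabilizer readout reject all errors of weight one and all errors $\sigma_i^\mu\sigma_j^\nu$ with $\mu\neq\nu$. At second order, there remain 18 errors $\sigma_i^\mu\sigma_j^\mu$, with total probability $2p^2+O(p^3)$. Averaging over rotations as in Section~\ref{sec:proof-criterion} gives
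\begin{equation}
P\sigma_i^\mu\sigma_j^\mu P=-\tfrac13(\id+2Z_{ij})P.
\end{equation}
Over the six inputs, the average of $\langle Z_{ij}\rangle$ is zero and that of $\langle Z_{ij}\rangle^2$ is $1/3$.

The stabilizer readout always accepts these errors. Each contributes $1-(1+2\langle Z_{ij}\rangle)^2/9$, which averages to $20/27$. The check accepts only their component in the code space. The part orthogonal to the input has the weight $\frac49(1-\langle Z_{ij}\rangle^2)$, which averages to $8/27$. The error probabilities are therefore $(40/27)p^2$ and $(16/27)p^2$, up to $O(p^3)$.

Four-spin depolarizing noise replaces the state by $\id/16$ with some probability $p'$. The two accepted spaces contain three and one dimensions orthogonal to the input, respectively. The leading errors are $3p'/16$ and $p'/16$.

\section{Quasistatic errors in the \texorpdfstring{$2\pi/3$}{2pi/3}-rotation}
\label{app:quasistatic}

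Let the two couplings be $J(1+\xi\pm\eta)$, and set $\theta=4\pi/3$. If the spins $a,1,2$ have total spin $3/2$, the energy is $J(1+\xi)/2$. If they have total spin $1/2$, the Hamiltonian in the singlet-triplet basis of the pair $(1,2)$ is
\begin{equation}
H=J\begin{pmatrix}0&\sqrt3\eta/2\\ \sqrt3\eta/2&-1-\xi\end{pmatrix}.
\end{equation}
The accepted operator is rotationally invariant and acts on spins 1 and 2, so it has the form $\mathrm{diag}(k_0,k_1)$ on the code space. For the triplet, the total spins $3/2$ and $1/2$ enter with the weights $2/3$ and $1/3$. To second order,
\begin{align}
k_0&=1+\tfrac34\eta^2(\bar\omega-1-i\theta),\\
\omega k_1&=1-\tfrac14\theta^2\xi^2+\tfrac14\eta^2(\omega-1+i\theta).
\end{align}
To leading order, the average infidelity of the accepted gate is
\begin{equation}
\frac{|k_0-\omega k_1|^2}{6}=\frac{(\theta^2\xi^2-3\eta^2)^2}{96}+\frac{(2\theta+\sqrt3)^2\eta^4}{24},
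\end{equation}
and the average rejection probability is $\theta^2\xi^2/4+3\eta^2/2$. For independent Gaussian coupling errors, $\xi$ and $\eta$ are independent with variance $\sigma^2/2$. The averages are then $5.4\,\sigma^4$ and $2.9\,\sigma^2$. A direct pulse $U_{12}(2\pi/3)$ has the average infidelity $(2\pi/3)^2\sigma^2/6\approx0.73\,\sigma^2$.

\section{Discreteness of fault-tolerant gates}
\label{app:countable}

Fix the number of auxiliary singlets and an ordered list of $m$ pairs, and regard the pulse angles $\theta_1,\dots,\theta_m$ as variables. Let $\Pi_k$ be the singlet projector of the $k$th pair, and let $V_k$ be the isometry $V_t$ after the $k$th pulse. The gadget implements a logical unitary $U=V^\dagger WV$ fault tolerantly exactly when
\begin{equation}
(\id-VV^\dagger)WV=0\quad\text{and}\quad V_k^\dagger\Pi_kV_k\propto\id
\end{equation}
for all $k$. These are polynomial equations in $\cos\theta_k$ and $\sin\theta_k$. Their solutions form a real algebraic set, and every such set is a finite union of connected smooth manifolds~\cite{Bochnak1998}. At each solution, Eq.~\eqref{eq:inserted} gives
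\begin{equation}
\frac{\partial}{\partial\theta_k}V^\dagger WV=iU\,V_k^\dagger\Pi_kV_k\propto U.
\end{equation}
Up to a global phase, $U$ is therefore constant on each manifold. One pattern yields finitely many fault-tolerant gates, and all patterns together yield countably many. This is an analog of the Eastin-Knill theorem for transversal gates~\cite{Eastin2009}. It does not preclude universality here, because the pattern can be made arbitrarily long.

\begin{thebibliography}{99}

\bibitem{Loss1998} D. Loss and D. P. DiVincenzo, Quantum computation with quantum dots, Phys. Rev. A \textbf{57}, 120 (1998).

\bibitem{Burkard2023} G. Burkard, T. D. Ladd, A. Pan, J. M. Nichol, and J. R. Petta, Semiconductor spin qubits, Rev. Mod. Phys. \textbf{95}, 025003 (2023).

\bibitem{Bacon2000} D. Bacon, J. Kempe, D. A. Lidar, and K. B. Whaley, Universal fault-tolerant quantum computation on decoherence-free subspaces, Phys. Rev. Lett. \textbf{85}, 1758 (2000).

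\bibitem{Kempe2001} J. Kempe, D. Bacon, D. A. Lidar, and K. B. Whaley, Theory of decoherence-free fault-tolerant universal quantum computation, Phys. Rev. A \textbf{63}, 042307 (2001).

\bibitem{DiVincenzo2000} D. P. DiVincenzo, D. Bacon, J. Kempe, G. Burkard, and K. B. Whaley, Universal quantum computation with the exchange interaction, Nature \textbf{408}, 339 (2000).

\bibitem{IBM2026} IBM Silicon Spin Qubit Team, Flexible quantum error correction in silicon, arXiv:2612.31343 (2026).

\bibitem{Fong2011} B. H. Fong and S. M. Wandzura, Universal quantum computation and leakage reduction in the 3-qubit decoherence free subsystem, Quantum Inf. Comput. \textbf{11}, 1003 (2011).

\bibitem{Langrock2020} V. Langrock and D. P. DiVincenzo, A reset-if-leaked procedure for encoded spin qubits, arXiv:2012.09517 (2020).

\bibitem{Siegel2026} A. Siegel and S. Benjamin, Erasure conversion for singlet-triplet spin qubits enables high-performance shuttling-based quantum error correction, arXiv:2601.10461 (2026).

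\bibitem{Lidar2000} D. A. Lidar, D. Bacon, J. Kempe, and K. B. Whaley, Protecting quantum information encoded in decoherence-free states against exchange errors, Phys. Rev. A \textbf{61}, 052307 (2000).

\bibitem{Heinz2026} I. Heinz, M. Sharma, and J. Kattem\"olle, Exchange-only qubit stabilized by a single-spin qubit, arXiv:2608.14214 (2026).

\bibitem{Chao2018} R. Chao and B. W. Reichardt, Quantum error correction with only two extra qubits, Phys. Rev. Lett. \textbf{121}, 050502 (2018).

\bibitem{Gottesman2000} D. Gottesman, Fault-tolerant quantum computation with local gates, J. Mod. Opt. \textbf{47}, 333 (2000).

\bibitem{Knill1997} E. Knill and R. Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A \textbf{55}, 900 (1997).

\bibitem{Sjoqvist2012} E. Sj\"oqvist, D. M. Tong, L. M. Andersson, B. Hessmo, M. Johansson, and K. Singh, Non-adiabatic holonomic quantum computation, New J. Phys. \textbf{14}, 103035 (2012).

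\bibitem{Zhang2014} J. Zhang, L.-C. Kwek, E. Sj\"oqvist, D. M. Tong, and P. Zanardi, Quantum computation in noiseless subsystems with fast non-Abelian holonomies, Phys. Rev. A \textbf{89}, 042302 (2014).

\bibitem{Zhao2024} P. Z. Zhao and J. Gong, Mitigation of systematic amplitude error in nonadiabatic holonomic operations, arXiv:2402.11873 (2024).

\bibitem{Fei2012} J. Fei, D. Zhou, Y.-P. Shim, S. Oh, X. Hu, and M. Friesen, Mediated gates between spin qubits, Phys. Rev. A \textbf{86}, 062328 (2012).

\bibitem{Zeuch2016} D. Zeuch and N. E. Bonesteel, Simple derivation of the Fong-Wandzura pulse sequence, Phys. Rev. A \textbf{93}, 010303(R) (2016).

\bibitem{Proctor2015} T. J. Proctor, S. Dooley, and V. Kendon, Quantum computation mediated by ancillary qudits and spin coherent states, Phys. Rev. A \textbf{91}, 012308 (2015).

\bibitem{Broz2026} J. D. Broz, J. C. Hoke, E. Acuna, and J. R. Petta, Leakage-protected idle operation of a triangular exchange-only spin qubit, arXiv:2603.06320 (2026).

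\bibitem{Barenco1995} A. Barenco \emph{et al.}, Elementary gates for quantum computation, Phys. Rev. A \textbf{52}, 3457 (1995).

\bibitem{Aliferis2008} P. Aliferis, D. Gottesman, and J. Preskill, Accuracy threshold for postselected quantum computation, Quantum Inf. Comput. \textbf{8}, 181 (2008).

\bibitem{Bochnak1998} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998).

\bibitem{Eastin2009} B. Eastin and E. Knill, Restrictions on transversal encoded quantum gate sets, Phys. Rev. Lett. \textbf{102}, 110502 (2009).

\end{thebibliography}

\end{document}
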